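\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{rem}[prp]{Remark}
\newtheorem{exa}[prp]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\title{Fibers over infinity of Landau-Ginzburg models, Newton polytopes and logarithmic volume forms}
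\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove in all dimensions the conjecture of Cheltsov-Przyjalkowski \cite{CP} that the fiber over infinity of a compactified toric Landau-Ginzburg model of a Fano manifold $X$ has $h^0(X,-K_X)-1$ irreducible components, toric degenerations being understood in the $\QQ$-Gorenstein sense. We also determine when log Calabi-Yau compactifications with terminal singularities exist. If the fiber has simple normal crossings, we show that its dual complex is a sphere with $(-K_X)^{\dim X}$ facets.
\end{abstract}

\section{Introduction}\label{sec:1}

Mirror symmetry attaches to many Fano manifolds $X$ of dimension $n$ a Laurent polynomial $p\colon (\CC^*)^n\longrightarrow \CC$, called a toric Landau-Ginzburg model of $X$ (see the surveys \cite{KP} and \cite{P-survey}). Its Newton polytope $\Delta$ defines a toric degeneration of $X$, and its fibers can be compactified to Calabi-Yau varieties. A log Calabi-Yau compactification of $p$ is an extension
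\begin{equation}
u\colon Z\longrightarrow \PP^1
\end{equation}
of $p$ to a proper variety $Z$ whose fiber $F=u^*(\infty)$ is an anticanonical divisor. Cheltsov-Przyjalkowski \cite[Conjecture 1.6]{CP} conjectured that if $Z$ is smooth, then
\begin{equation}\label{eq:conj}
\sharp\{\text{irreducible components of $F$}\}=h^0(X,-K_X)-1.
\end{equation}
For threefolds an equivalent conjecture had been made by Harder \cite[Conjecture 2.3.13]{Harder}, and Przyjalkowski \cite[Conjecture 1.17]{P-sing} later extended it to singular $Z$. Our purpose is to prove \eqref{eq:conj}, and to find out when $Z$ exists and what $F$ looks like.

The equality \eqref{eq:conj} has so far been verified by constructing $Z$ explicitly. Building on \cite{P-3} and \cite{P-ci}, Cheltsov-Przyjalkowski \cite{CP} treated the standard models of Fano threefolds, of complete intersections in projective spaces, and of toric manifolds whose dual toric variety has a crepant resolution. Del Pezzo surfaces and index one coverings of projective spaces were added in \cite{P-sing}. As is explained in \cite[Remark 1.18]{P-sing}, the components of $F$ correspond to the non-zero lattice points of the dual polytope $\nabla$ of $\Delta$ under three hypotheses: $\Delta$ is reflexive, the boundary of $\nabla$ has a unimodular triangulation, and the base locus of the pencil defined by $p$ has a special form. We show that none of them is needed (see Theorem \ref{thm:main}), and deduce \eqref{eq:conj} in Theorem \ref{thm:conj}. For singular $Z$ it turns out that \eqref{eq:conj} holds if and only if $Z$ is terminal along $F$. Throughout the paper the toric degeneration of $X$ is required to be $\QQ$-Gorenstein. The papers \cite{CP} and \cite{P-sing} speak simply of flat degenerations but use the constancy of $\chi(-K)$, which flatness alone does not guarantee. For a degeneration that is merely flat we obtain only the inequality $\geq$ in \eqref{eq:conj} (see Remark \ref{rem:flat}).

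Extending a polynomial to a toric compactification, resolving its indeterminacy and reading off its pole orders from the Newton polytope is a familiar method for non-degenerate polynomials; see Libgober-Sperber \cite{LS} and Matsui-Takeuchi \cite{MT}. Landau-Ginzburg models are usually very degenerate. For this reason we do not follow any particular resolution, but compare the poles of $p$ with those of the invariant volume form of the torus along all divisors over the torus at once. That the poles of this form single out the toric divisors is well known, and is basic to the work of Gross-Hacking-Keel \cite{GHK}.

In Section \ref{sec:4} we combine this comparison with the minimal model program. We prove that a toric Landau-Ginzburg model of $X$ has a projective log Calabi-Yau compactification with terminal singularities if and only if $h^0(X,-K_X)\geq 2$. In this sense we solve the problem of Kasprzyk-Przyjalkowski \cite[Section 5]{KP} of constructing compactifications for non-reflexive $\Delta$. Singularities cannot be avoided here, by \cite{P-sing}. We also show that every Laurent polynomial with reflexive Newton polytope has such a compactification, whatever its coefficients are. In Section \ref{sec:5} we prove that if $F$ has simple normal crossings, then its dual complex is a sphere whose numbers of faces are determined by the anticanonical Hilbert series of $X$. That it is a sphere was expected in \cite{CP}, where the case $n\leq 5$ is derived from Koll\'ar-Xu \cite{KX}. In the last section we construct terminal log Calabi-Yau compactifications of Givental's models of smooth Fano weighted complete intersections, and prove \eqref{eq:conj} for them.

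\section{Preliminary definitions and results}\label{sec:2}

Here we fix our notation and collect the facts needed later. We work over $\CC$ and use the terminology of \cite{KM} for singularities of pairs. Let $N=\ZZ^n$ with $n\geq 2$, let $M$ be the dual lattice, and set
\begin{equation}
\TT:={\rm Spec}\,\CC[N]=(\CC^*)^n,\qquad \Omega:=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}.
\end{equation}

\begin{dfn}\label{dfn:polytope}
Let $p\in\CC[N]$ be a Laurent polynomial. We always assume that its Newton polytope $\Delta\subset N_{\RR}$ contains the origin in its interior. We set
\begin{equation}
\delta(m):=-\min_{v\in\Delta}\langle m,v\rangle,\qquad \nabla:=\{m\in M_{\RR}\mid \delta(m)\leq 1\},
\end{equation}
and $L(k):=\sharp(k\nabla\cap M)$ for integers $k\geq 0$.
\end{dfn}

For $m\in M\setminus\{0\}$ the number $\delta(m)$ is a positive integer. Hence the non-zero lattice points of $\nabla$ are those with $\delta(m)=1$, and they are primitive.

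\begin{dfn}
A divisor over $\TT$ is a prime divisor $E$ on a normal variety with function field $\CC(\TT)$. We identify two of them if they define the same valuation $\ord_E$. For $m\in M$ we define a valuation of $\CC(\TT)$ by
\begin{equation}
\ord_m\Big(\sum_v b_vx^v\Big):=\min\{\langle m,v\rangle\mid b_v\neq 0\}.
\end{equation}
If $m$ is primitive, this is the valuation of a toric divisor, which we denote by $E_m$.
\end{dfn}

Note that $\ord_m p=-\delta(m)$. The next lemma is standard (cf.\ \cite[Section 1]{GHK}). We include a proof because everything below rests on it.

\begin{lem}\label{lem:log}
Every divisor $E$ over $\TT$ satisfies $\ord_E\Omega\geq -1$. Equality holds if and only if $E=E_m$ for a primitive $m\in M$.
\end{lem}

\begin{proof}
Define $m\in M$ by $\langle m,v\rangle=\ord_E x^v$. After a change of basis of $N$ we may assume that $m=(e,0,\ldots,0)$ with $e\geq 0$. At the generic point of $E$ the functions $x_2,\ldots,x_n$ are units, and $x_1$ is a unit times the $e$-th power of an equation of $E$. So $\Omega$ has at most a simple pole along $E$, with residue
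\begin{equation}
e\cdot\Big(\frac{dx_2}{x_2}\wedge\cdots\wedge\frac{dx_n}{x_n}\Big)\Big|_E .
\end{equation}
The residue is non-zero exactly when $e>0$ and $x_2|_E,\ldots,x_n|_E$ are algebraically independent. This is the case for a toric divisor. Conversely, if it is the case, then $\ord_E$ vanishes on all non-zero Laurent polynomials in $x_2,\ldots,x_n$. Expanding in powers of $x_1$ we get $\ord_E=\ord_m$. Since the value group of $\ord_E$ is $\ZZ$, we have $e=1$.
\end{proof}

If the vertices of $\Delta$ are primitive, the cones over the faces of $\Delta$ define a toric Fano variety $T_{\Delta}$, and $h^0(T_{\Delta},-kK_{T_{\Delta}})=L(k)$ (see \cite{CLS}). A flat degeneration of a Fano manifold $X$ to $T_{\Delta}$ is a flat projective morphism $\XX\longrightarrow C$ to a smooth curve, one fiber of which is $T_{\Delta}$, while the others are Fano manifolds deformation equivalent to $X$. It is called $\QQ$-Gorenstein if $K_{\XX}$ is $\QQ$-Cartier.

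\begin{dfn}[cf.\ \cite{KP}, \cite{P-survey}]\label{dfn:LG}
We say that $p$ is a toric Landau-Ginzburg model of an $n$-dimensional Fano manifold $X$ if the following conditions hold.
\begin{enumerate}
\item The constant terms of the powers of $p$ are the coefficients of the regularized quantum period of $X$.
\item $p$ has a Calabi-Yau compactification, that is, it extends to a proper morphism $w\colon Y\longrightarrow\CC$, where $Y$ is a smooth quasi-projective variety with $K_Y\sim 0$ containing $\TT$ as an open subset.
\item The vertices of $\Delta$ are primitive, and $X$ has a $\QQ$-Gorenstein degeneration to $T_{\Delta}$.
\end{enumerate}
\end{dfn}

The condition (i) will play no role in our proofs. The condition (iii) is used through the following well-known fact.

\begin{prp}\label{prp:hilb}
If $X$ has a flat degeneration to $T_{\Delta}$, then $h^0(X,-kK_X)\leq L(k)$ for all $k\geq 0$. If the degeneration is $\QQ$-Gorenstein, equality holds.
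\end{prp}

\begin{proof}
Write $T=T_{\Delta}$. The total space $\XX$ is normal, and the reflexive sheaf ${\mathcal F}=\OO_{\XX}(-kK_{\XX})$ is flat over $C$. Its restriction to the Cartier divisor $T$ is torsion free and agrees with $\OO_T(-kK_T)$ on the smooth locus of $T$. Thus ${\mathcal F}|_T\subset\OO_T(-kK_T)$, and the inequality follows from semicontinuity. If $K_{\XX}$ is $\QQ$-Cartier, then $\XX$ is klt by inversion of adjunction \cite[Theorem 5.50]{KM}, and so ${\mathcal F}$ is Cohen-Macaulay by \cite[Corollary 5.25]{KM}. Hence ${\mathcal F}|_T$ is reflexive and equals $\OO_T(-kK_T)$. Its Euler characteristic is that of $\OO_X(-kK_X)$. The higher cohomology of these two sheaves vanishes, by the theorems of Demazure and Kodaira respectively.
\end{proof}

\begin{rem}\label{rem:flat}
A flat degeneration is automatically $\QQ$-Gorenstein if $\Delta$ is reflexive, since $T_{\Delta}$ and $\XX$ are then Gorenstein. The same is true if $X$ has Picard number one, since $K_{\XX}$ is then proportional to a relatively ample divisor modulo fibers. In general flatness does not preserve $\chi(-K)$. For instance, $\PP^1\times\PP^1$, embedded as a quartic scroll, degenerates to the cone $\PP(1,1,4)$ over a hyperplane section, and $\chi(-K)$ jumps from $9$ to $10$. This is why we have made the $\QQ$-Gorenstein condition explicit in Definition \ref{dfn:LG}, in accordance with \cite[Section 4]{KP}.
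\end{rem}

We end this section with two results from the minimal model program.

\begin{thm}\label{thm:mmp}
\begin{enumerate}
\item {\rm (\cite{BCHM}, \cite{HX})} Let $W\longrightarrow\PP^1$ be a surjective morphism with connected fibers from a smooth projective variety. Assume that its general fiber is birational to a projective variety with canonical singularities and trivial canonical class. Then a finite sequence of $K$-negative divisorial contractions and flips over $\PP^1$ leads from $W$ to a $\QQ$-factorial terminal projective variety whose canonical divisor is $\QQ$-linearly equivalent to a pull-back from $\PP^1$.
\item {\rm (\cite[Sections 1.4 and 4.2]{Kollar})} Let $(V,D)$ be a projective log canonical pair with $D$ reduced and $K_V+D\sim 0$. Let $U\subset V$ be a smooth open subset on which $D$ has simple normal crossings, and $S^{\circ}$ an irreducible component of an intersection of components of $D|_U$. Then $S^{\circ}$ is birational to a normal projective variety $S$ carrying an effective $\QQ$-divisor $D_S$ with $K_S+D_S\sim_{\QQ}0$.
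\end{enumerate}
\end{thm}

In (i), the general fiber has a good minimal model and the relative canonical ring is finitely generated, both by \cite{BCHM}. So $W$ has a good minimal model over $\PP^1$, and the minimal model program with scaling reaches one, by \cite[Theorem 2.12 and Corollary 2.9]{HX}. In (ii), $S$ is the closure of $S^{\circ}$ in a dlt modification of $(V,D)$ which is an isomorphism over $U$, and $D_S$ is the different.

\section{Fibers over infinity and Newton polytopes}\label{sec:3}

In this section we prove the conjecture \eqref{eq:conj}. No non-degeneracy condition is imposed on $p$.

\begin{dfn}\label{dfn:model}
\begin{enumerate}
\item A model of $p$ is a normal proper variety $Z$ with function field $\CC(\TT)$ on which $p$ defines a morphism $u\colon Z\longrightarrow\PP^1$. We set
\begin{equation}
Z_t:=u^*(t),\qquad F_Z:=u^*(\infty),\qquad R_Z:=\dv_Z(\Omega)+F_Z .
\end{equation}
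\item A model $Z$ is log Calabi-Yau if $K_Z+F_Z\sim 0$. If moreover it contains $\TT$ as an open subset, we call it a log Calabi-Yau compactification of $p$.
\item For a log Calabi-Yau model $Z$, we denote by $e(Z)$ the number of exceptional divisors over $Z$ of discrepancy zero whose center lies in $F_Z$.
\end{enumerate}
\end{dfn}

A smooth projective model containing $\TT$ always exists: take a smooth projective toric compactification of $\TT$ and resolve the indeterminacy of $p$ by blowing up outside $\TT$. On any model, the coefficient of a prime divisor $E$ in $R_Z$ is
\begin{equation}
a(E):=\ord_E\Omega+\max\{0,-\ord_E p\},
\end{equation}
which depends only on the valuation $\ord_E$.

\begin{lem}\label{lem:key}
\begin{enumerate}
\item We have $a(E)\geq 0$ for every divisor $E$ over $\TT$.
\item The divisors $E$ with $\ord_E p<0$ and $a(E)=0$ are exactly the $E_m$ with $m\in(\nabla\cap M)\setminus\{0\}$.
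\item On every smooth model $W$, each of these $E_m$ is a component of $F_W$ of multiplicity one.
\end{enumerate}
\end{lem}

\begin{proof}
If $E$ is not toric, then $\ord_E\Omega\geq 0$ by Lemma \ref{lem:log}. So $a(E)\geq 0$, with strict inequality when $\ord_Ep<0$. If $E=E_m$, then $a(E)=\delta(m)-1$. This proves (i) and (ii). For a birational morphism $\pi\colon W'\longrightarrow W$ of smooth models we have $R_{W'}=\pi^*R_W+K_{W'/W}$. Since $R_W\geq 0$, every $\pi$-exceptional divisor has $a(E)>0$, and (iii) follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $Z$ be a log Calabi-Yau model of $p$. Then
\begin{enumerate}
\item We have $\dv_Z(\Omega)=-F_Z$. The divisor $F_Z$ is reduced, the pair $(Z,F_Z)$ is log canonical, and $Z$ has canonical singularities.
\item Every component of $F_Z$ is of the form $E_m$ with $m\in(\nabla\cap M)\setminus\{0\}$, and the number of components is $L(1)-1-e(Z)$.
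\item The components of $F_Z$ are in bijection with the non-zero lattice points of $\nabla$ if and only if $Z$ is terminal along $F_Z$, that is, every exceptional divisor with center in $F_Z$ has positive discrepancy. In particular this is so if $Z$ is smooth.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By assumption there is a rational $n$-form $\eta$ with $\dv_Z(\eta)=-F_Z$. The divisor of the rational function $\Omega/\eta$ is $R_Z$, which is effective by Lemma \ref{lem:key} (i). As $Z$ is normal and proper, this function is constant, and so $R_Z=0$. By Lemma \ref{lem:key} (ii) each component of $F_Z$ is an $E_m$ with $\delta(m)=1$. In particular $F_Z$ is reduced.

Let $E$ be any divisor over $\TT$. Choose a birational morphism $\pi\colon W\longrightarrow Z$ from a smooth projective model on which $E$ appears. Representing both canonical divisors by $\Omega$, we have $K_Z=-F_Z$ and
\begin{equation}\label{eq:discrep}
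K_W-\pi^*K_Z=R_W,\qquad K_W-\pi^*(K_Z+F_Z)=\dv_W(\Omega).
\end{equation}
Thus the discrepancy of $E$ is $a(E)\geq 0$ with respect to $Z$, and $\ord_E\Omega\geq -1$ with respect to $(Z,F_Z)$.

\noindent (ii) The center of $E$ lies in $F_Z$ if and only if $\ord_Ep<0$. By \eqref{eq:discrep} and Lemma \ref{lem:key} (ii), there are exactly $L(1)-1$ divisors of discrepancy zero with center in $F_Z$, namely the $E_m$ with $\delta(m)=1$. The non-exceptional ones are the components of $F_Z$, and the others are counted by $e(Z)$.

\noindent (iii) Since $Z$ is canonical, it is terminal along $F_Z$ if and only if $e(Z)=0$.
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prp:hilb} together give the conjecture of Cheltsov-Przyjalkowski.

\begin{thm}\label{thm:conj}
Let $p$ be a toric Landau-Ginzburg model of a Fano manifold $X$, and $Z$ a log Calabi-Yau compactification of $p$. Then $F_Z$ has $h^0(X,-K_X)-1-e(Z)$ irreducible components. In particular, if $Z$ is smooth or terminal, their number is
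\begin{equation}
h^0(X,-K_X)-1=\chi(\OO_X(-K_X))-1 .
\end{equation}
\end{thm}

\begin{rem}
Some of the smooth compactifications considered in \cite{CP} and \cite{P-sing} are non-projective small resolutions. The proof of Theorem \ref{thm:main} applies without change when $Z$ is a normal proper algebraic space, since such a space is also dominated by smooth projective varieties.
\end{rem}

\begin{exa}
The polynomial $p=x_1+x_2+(x_1x_2)^{-1}$ is a toric Landau-Ginzburg model of $\PP^2$. Its smooth log Calabi-Yau compactification is a rational elliptic surface whose fiber over infinity is a cycle of nine $(-2)$-curves. Contracting eight of them to a point of type $A_8$, we get a log Calabi-Yau compactification $Z$ with $e(Z)=8$ and $F_Z$ irreducible. So terminality has to be added to the hypotheses of \cite[Conjecture 1.17]{P-sing}.
\end{exa}

The function $p$ remembers the whole anticanonical Hilbert series, even if we forget the torus on which it is defined. For polynomials related by mutations, the invariance of $L(k)$ was proved in \cite{ACGK}.

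\begin{cor}
Let $p$ and $p'$ be toric Landau-Ginzburg models of Fano manifolds $X$ and $X'$, with irreducible general fibers. Assume that $p'=p\circ\varphi$ for a birational self-map $\varphi$ of $\TT$. Then $h^0(X,-kK_X)=h^0(X',-kK_{X'})$ for all $k\geq 0$.
\end{cor}

\begin{proof}
Let $W$ be a smooth projective model of $p$. Via $\varphi$ it is also a model of $p'$, and we write $\Omega'$ for the corresponding form on $W$. By Lemma \ref{lem:key} (i), both $\Omega$ and $\Omega'$ are sections of $K_W+F_W$. Since $h^0(K_W)=0$, adjunction gives $h^0(K_W+F_W)\leq h^0(K_{W_t})=1$ for general $t$. Hence $\Omega$ and $\Omega'$ are proportional. By Lemma \ref{lem:log} we have
\begin{equation}
L(k)=1+\sum_{E\colon \ord_E\Omega=-1}\Big\lfloor\frac{k}{-\ord_Ep}\Big\rfloor ,
\end{equation}
and the right hand side is the same for $p$ and $p'$. We conclude by Proposition \ref{prp:hilb}.
\end{proof}

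\section{Existence of log Calabi-Yau compactifications}\label{sec:4}

We now turn to the construction of the compactifications studied in Section \ref{sec:3}. It is convenient to weaken the condition (ii) of Definition \ref{dfn:LG} as follows.

\begin{dfn}
We say that $p$ has Calabi-Yau fibers if, for general $t\in\CC$, every irreducible component of $p^{-1}(t)$ is birational to a projective variety with canonical singularities and trivial canonical class.
\end{dfn}

\begin{lem}\label{lem:fiber}
Let $W$ be a smooth projective model of $p$ containing $\TT$, and let $t\in\CC$ be general.
\begin{enumerate}
\item Every component of $W_t$ has positive geometric genus.
\item If $\nabla\cap M\neq\{0\}$, then $W_t$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The form $\Omega/(p-t)$ has divisor $R_W-W_t$, where $R_W$ is effective and has no component in common with $W_t$. Its residue on the smooth fiber $W_t$ is therefore holomorphic, and non-zero on each component.

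\noindent (ii) Let $W\longrightarrow C\longrightarrow\PP^1$ be the Stein factorization. As $W$ is rational, $C\simeq\PP^1$. Suppose that two points of $C$ lie over $\infty$. A coordinate on $C$ with its zero and pole at these points pulls back to a unit on $\TT$, hence to a multiple of a monomial $x^v$. Then $p\in\CC(x^v)$ and $\Delta\subset\RR v$, which is impossible since $n\geq 2$. So $C\longrightarrow\PP^1$ is totally ramified over $\infty$, and its degree divides all the multiplicities of $F_W$. By Lemma \ref{lem:key} (iii) this degree is one.
\end{proof}

\begin{thm}\label{thm:exist}
Assume that $p$ has Calabi-Yau fibers. Then the following conditions are equivalent.
\begin{enumerate}
\item $\nabla$ contains a non-zero lattice point.
\item $p$ has a log Calabi-Yau model.
\item $p$ has a projective log Calabi-Yau compactification $Z$ with $\QQ$-factorial terminal singularities.
\end{enumerate}
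If they hold and $w\colon Y\longrightarrow\CC$ is a Calabi-Yau compactification of $p$, then $Z$ in {\rm (iii)} can be chosen so that $Z\setminus F_Z=Y$.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{thm:main} (ii). Assume (i) and fix $m\in(\nabla\cap M)\setminus\{0\}$. Let $W$ be a smooth projective model containing $\TT$. By Lemma \ref{lem:fiber} (ii) we may apply Theorem \ref{thm:mmp} (i) to it. We obtain models
\begin{equation}
W=W^{(0)}\dashrightarrow W^{(1)}\dashrightarrow\cdots\dashrightarrow W^{(l)}=Z
\end{equation}
such that $Z$ is projective, $\QQ$-factorial and terminal, and $K_Z$ is $\QQ$-linearly trivial over $\PP^1$. On each $W^{(i)}$ the effective divisor $R_{W^{(i)}}$ is linearly equivalent to the canonical divisor over $\PP^1$. So all the curves contracted at this step lie in its support. It follows by induction that $W\setminus\Supp R_W$ is mapped isomorphically onto an open subset of $Z\setminus\Supp R_Z$. By Lemma \ref{lem:key}, this open set contains $\TT$ and the generic point of $E_m$.

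For some integer $j>0$ the divisor $jR_Z$ is the sum of a principal divisor $\dv(\phi)$ and a pull-back from $\PP^1$. As $R_Z\geq 0$, the function $\phi$ is regular on the generic fiber of $u$, which is proper and geometrically integral. Hence $\phi\in\CC(p)$, and $R_Z$ is a rational linear combination of whole fibers of $u$. But $\Supp R_Z$ contains no fiber. Indeed, $F_Z$ contains $E_m$, and for $t\in\CC$ the fiber $Z_t$ meets $\TT$ because $p-t$ is not a unit of $\CC[N]$. Therefore $R_Z=0$, which proves (iii).

Finally let $w\colon Y\longrightarrow\CC$ be given. Since $w$ is proper, we can choose $W$ so that $W\setminus F_W=Y$. Write $\Omega=\psi\eta$, where $\eta$ is a nowhere vanishing regular $n$-form on $Y$. By Lemma \ref{lem:key} (i) the function $\psi$ is regular on $Y$. As $w$ has connected fibers, $\psi$ is a polynomial in $w$. It has no zero on $\TT$ and $p(\TT)=\CC$, so it is constant. Thus $\Supp R_W\subset F_W$, and the above construction does not modify $Y$.
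\end{proof}

Together with Proposition \ref{prp:hilb} this gives the following criterion.

\begin{cor}
A toric Landau-Ginzburg model of a Fano manifold $X$ has a log Calabi-Yau compactification if and only if $h^0(X,-K_X)\geq 2$. In this case it has one which is projective, terminal, and smooth outside the fiber over infinity.
\end{cor}

We do not address the question whether $h^0(X,-K_X)\geq 2$ for all Fano manifolds (see \cite[Remark 1.8]{CP}). Next we give a way of checking that $p$ has Calabi-Yau fibers. In view of Section \ref{sec:6} we state it for complete intersections.

\begin{prp}\label{prp:CY}
Let $G$ be an algebraic torus, let $\LL_0,\ldots,\LL_c$ be finite-dimensional spaces of Laurent polynomials on $G$ containing the constants, and let $g_i\in\LL_i$ be general. Assume that there is a finite set $A$ of cocharacters of $G$ whose convex hull contains the origin in its interior, such that
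\begin{equation}\label{eq:A}
\ord_m(g_0g_1\cdots g_c)=-1\qquad (m\in A).
\end{equation}
Then each irreducible component $S^{\circ}$ of $\{g_0=\cdots=g_c=0\}\subset G$ of positive geometric genus is birational to a projective variety with canonical singularities and trivial canonical class.
\end{prp}

\begin{proof}
Let $V$ be the projective toric compactification of $G$ defined by the cones over the faces of the convex hull of $A$. Its rays are generated by elements of $A$, which are primitive by \eqref{eq:A}. Let $\Omega_G$ be the invariant volume form of $G$ and set
\begin{equation}
\eta:=\frac{\Omega_G}{g_0g_1\cdots g_c}.
\end{equation}
By \eqref{eq:A}, $\eta$ has order zero along each boundary divisor of $V$. Hence $\dv_V(\eta)=-D$, where $D$ is the closure of the divisor of $g_0\cdots g_c$ in $G$. Since $1\in\LL_i$, Bertini's theorem shows that $D|_G$ is reduced with simple normal crossings.

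Take a resolution $V'\longrightarrow V$ on which $\dv(g_i)=H_i-P_i$, where $H_i$ is a general member of a base point free linear system and $P_i$ is a fixed divisor. We may assume that the union of the supports of $\dv(\Omega_G)$ and the $P_i$ has simple normal crossings. As $1\in\LL_i$, we have $P_i\geq 0$. By Bertini's theorem and Lemma \ref{lem:log} applied to $G$, the divisor
\begin{equation}
\dv_{V'}(\eta)=\dv_{V'}(\Omega_G)+\sum_iP_i-\sum_iH_i
\end{equation}
has simple normal crossing support and coefficients $\geq -1$. So $(V,D)$ is log canonical. Let $(S,D_S)$ be the pair attached to $S^{\circ}$ by Theorem \ref{thm:mmp} (ii), and $\omega$ a non-zero holomorphic form of top degree on a resolution of $S$. The divisor $\dv_S(\omega)+D_S$ is a sum of two effective divisors and is $\QQ$-linearly trivial, so both summands vanish. Thus $K_S\sim 0$. The discrepancies of $S$ are the orders of $\omega$, which are non-negative.
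\end{proof}

\begin{thm}\label{thm:refl}
Assume that the convex hull of $\nabla\cap M$ contains the origin in its interior, as it does when $\Delta$ is reflexive. Then every Laurent polynomial $p$ with Newton polytope $\Delta$ has Calabi-Yau fibers. It has a projective terminal log Calabi-Yau compactification, whose fiber over infinity has $L(1)-1$ components.
\end{thm}

\begin{proof}
Apply Proposition \ref{prp:CY} with $c=0$, $\LL_0=\CC+\CC p$ and $A=(\nabla\cap M)\setminus\{0\}$. The hypothesis on the genus holds by Lemma \ref{lem:fiber} (i). So $p$ has Calabi-Yau fibers, and the rest follows from Theorems \ref{thm:exist} and \ref{thm:main}.
\end{proof}

For non-degenerate $p$ the first assertion of Theorem \ref{thm:refl} is due to Batyrev \cite{B1}, \cite{B2}.

\begin{exa}
Theorem \ref{thm:refl} applies to Givental's model of every toric Fano manifold, without the crepant resolution assumed in \cite{CP}. It also applies to any Laurent polynomial whose Newton polytope defines the Gorenstein toric degeneration of a Grassmannian studied in \cite{BCKS}. For the Grassmannian of planes in $\CC^5$ we get $h^0(\OO(5))-1=1175$ components over infinity.
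\end{exa}

\section{Dual complexes and monodromy at infinity}\label{sec:5}

In this section $Z$ is a model of $p$ which is smooth along $F_Z$, and we assume that the support of $F_Z$ has simple normal crossings. A stratum of $F_Z$ is an irreducible component of an intersection of $j\geq 1$ distinct components of $F_Z$. The dual complex $\Gamma_Z$ has one $(j-1)$-simplex for each such stratum.

\begin{dfn}
A stratum of $F_Z$ is essential if $\Omega$ has a pole along every component of $F_Z$ containing it, and it does not lie in the divisor of zeros of $\Omega$. The essential strata define a subcomplex $\Gamma_Z^{\rm ess}\subset\Gamma_Z$.
\end{dfn}

This is an instance of the skeleton of a volume form in the sense of Kontsevich-Soibelman \cite{KS}. The next proposition makes explicit, in our situation, the invariance of dual complexes under crepant birational maps proved by de Fernex-Koll\'ar-Xu \cite{dFKX}.

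\begin{prp}\label{prp:sphere}
The complex $\Gamma_Z^{\rm ess}$ is piecewise linearly homeomorphic to the boundary of $\nabla$.
\end{prp}

\begin{proof}
Let ${\mathcal C}$ be the cone complex over $\Gamma_Z^{\rm ess}$, with one cone $\RR_{\geq 0}^j$ for each essential stratum of codimension $j$. A point $\alpha$ of such a cone defines the monomial valuation $v_{\alpha}$ with weights $\alpha$ on the equations of the $j$ components through the stratum. We use the following standard facts (see \cite[Sections 3--5]{JM}). Distinct points give distinct valuations. For a non-zero rational function $\phi$, the map $\alpha\mapsto v_{\alpha}(\phi)$ is continuous and piecewise linear with integer coefficients. Finally, the divisors of log discrepancy zero for a reduced simple normal crossing pair correspond exactly to the monomial valuations at its strata with primitive integral weights.

Write $\dv_Z(\Omega)=D'-D$ with $D$ and $D'$ effective and without common components. By Lemma \ref{lem:log}, $D$ is reduced and contained in $F_Z$. For a divisor $E$ with center in $F_Z$, the number $\ord_E\Omega+1$ is the sum of $\ord_E(D')\geq 0$ and the log discrepancy of $E$ for $(Z,D)$. So it vanishes if and only if $\ord_E=v_{\alpha}$ for a primitive integral point $\alpha\in{\mathcal C}$. Every $E_m$ has its center in $F_Z$. Hence by Lemma \ref{lem:log} these valuations $v_{\alpha}$ are precisely the $\ord_m$ with $m\in M$ primitive.

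Define $\theta\colon{\mathcal C}\longrightarrow M_{\RR}$ by
\begin{equation}
\langle\theta(\alpha),v\rangle=v_{\alpha}(x^v)\qquad (v\in N).
\end{equation}
This map is continuous, and linear over $\QQ$ on each cone of a finite rational subdivision of ${\mathcal C}$. We have just seen that it is bijective on rational points. Its image is closed, so it is surjective. Rational points are dense in the rational polyhedral set $\{(\alpha,\beta)\mid\theta(\alpha)=\theta(\beta)\}$, so this set is the diagonal and $\theta$ is injective. Moreover $v_{\alpha}(1/p)=\delta(\theta(\alpha))$, first for rational $\alpha$ and then for all $\alpha$ by continuity. Thus $\theta$ maps the compact section $\{v_{\alpha}(1/p)=1\}$ of ${\mathcal C}$, which is a copy of $\Gamma_Z^{\rm ess}$, homeomorphically onto $\{\delta=1\}$.
\end{proof}

\begin{thm}\label{thm:sphere}
Let $p$ be a toric Landau-Ginzburg model of an $n$-dimensional Fano manifold $X$. Let $Z$ be a log Calabi-Yau compactification of $p$ which is smooth along $F_Z$, and assume that $F_Z$ has simple normal crossings. Then
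\begin{enumerate}
\item $\Gamma_Z$ is piecewise linearly homeomorphic to the sphere $S^{n-1}$.
\item If $f_j$ denotes the number of strata of $F_Z$ of codimension $j$ in $Z$, we have
\begin{equation}\label{eq:faces}
(1-s)\sum_{k\geq 0}h^0(X,-kK_X)s^k=1+\sum_{j=1}^nf_j\Big(\frac{s}{1-s}\Big)^j .
\end{equation}
In particular $f_n=(-K_X)^n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} (i) all strata are essential, and (i) follows from Proposition \ref{prp:sphere}. By Proposition \ref{prp:hilb} the left hand side of \eqref{eq:faces} is $\sum_{m\in M}s^{\delta(m)}$. The map $\theta$ identifies $M$ with the set of integral points of ${\mathcal C}$. Since $F_Z$ is reduced, $\delta(\theta(\alpha))$ is the sum of the coordinates of $\alpha$. Hence the relative interior of each $j$-dimensional cone contributes $(s/(1-s))^j$, which gives \eqref{eq:faces}. Comparing the leading terms at $s=1$ we find $f_n=(-K_X)^n$.
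\end{proof}

Since $f_n>0$ forces $f_1\geq n$, a compactification as in Theorem \ref{thm:sphere} can exist only if $h^0(X,-K_X)\geq n+1$. This extends to all dimensions the obstruction observed for a fourfold in \cite[Example 1.9]{CP}. The monodromy at infinity, on the other hand, always has a unipotent block of the largest possible size.

\begin{cor}
Let $p$ be any Laurent polynomial as in Definition \ref{dfn:polytope} and $W$ a smooth projective model of $p$. Then the monodromy around $\infty$ on $H^{n-1}(W_t;\CC)$, $|t|\gg 0$, has a Jordan block of size $n$ with eigenvalue $1$.
\end{cor}

\begin{proof}
After blowing up over $\infty$ we may assume that the support of $F_W$ has simple normal crossings. The complex $\Gamma_W$ has dimension at most $n-1$ and contains an $(n-1)$-sphere as a subcomplex, so $H^{n-1}(\Gamma_W;\QQ)\neq 0$. By Steenbrink \cite{Steenbrink}, this group is the weight zero piece of the limit mixed Hodge structure on the generalized $1$-eigenspace of the monodromy in degree $n-1$. The weight filtration is the monodromy filtration centered at $n-1$. Hence the $(n-1)$-th power of the logarithm of the monodromy does not vanish on this eigenspace.
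\end{proof}

\section{Landau-Ginzburg models of weighted complete intersections}\label{sec:6}

In this section we apply our results to a class of Fano manifolds whose standard models often have non-reflexive Newton polytopes. Let
\begin{equation}
X=\{h_1=\cdots=h_c=0\}\subset\PP=\PP(a_0,\ldots,a_r)
\end{equation}
be a smooth well formed Fano weighted complete intersection of degrees $d_1,\ldots,d_c$ and dimension $n=r-c\geq 2$. As usual we assume that no $d_i$ equals a weight. Denote the coordinates of $\PP$ by $z_0,\ldots,z_r$. We have $\OO_X(-K_X)=\OO_X(d_0)$ with $d_0:=\sum_ja_j-\sum_{i\geq 1}d_i>0$, and the sections of $\OO_X(l)$ form the degree $l$ part of $\CC[z]/(h_1,\ldots,h_c)$ (see \cite{Dolgachev}). Moreover $X$ is disjoint from the singular locus of $\PP$, and its affine cone is smooth outside the origin (see \cite[Section 2]{PS}). We also need the inequality $\sum_{i\geq 1}d_i-\sum_{a_j>1}a_j\geq c$ of Pizzato-Sano-Tasin \cite[Section 5]{PST}, which can be rewritten as
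\begin{equation}\label{eq:PST}
\sharp\{j\mid a_j=1\}\geq c+d_0 .
\end{equation}

\begin{dfn}[see \cite{P-sing}]
A nice nef-partition for $X$ is a decomposition $\{0,\ldots,r\}=I_0\sqcup\cdots\sqcup I_c$ such that $\sum_{j\in I_i}a_j=d_i$ for all $i$, together with an index $j_0\in I_0$ with $a_{j_0}=1$. Choose $j_i\in I_i$ for $1\leq i\leq c$. Take $n$ variables $x_j$ for $j\notin\{j_0,\ldots,j_c\}$, and for $i\geq 1$ set $x_{j_i}:=1$ and $\sigma_i:=\sum_{j\in I_i}x_j$. Givental's model of $X$ is the Laurent polynomial
\begin{equation}
p_X:=\frac{\sigma_1^{d_1}\cdots\sigma_c^{d_c}}{\prod_{j\neq j_0}x_j^{a_j}}+\sum_{j\in I_0\setminus\{j_0\}}x_j .
\end{equation}
\end{dfn}

Fix a nice nef-partition and consider the torus
\begin{equation}
G:=\Big\{y\in(\CC^*)^{r+1}\ \Big|\ \prod_jy_j^{a_j}=1\Big\},
\end{equation}
with cocharacter lattice $\Lambda=\{b\in\ZZ^{r+1}\mid\sum_ja_jb_j=0\}$. Let ${\bf 1}_i\in\ZZ^{r+1}$ be the indicator vector of $I_i$. Let $A\subset\Lambda$ be the set of non-zero vectors $b-{\bf 1}_i$, where $0\leq i\leq c$ and $z^b$ is a monomial of degree $d_i$.

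\begin{lem}\label{lem:span}
The convex hull of $A$ in $\Lambda_{\RR}$ contains the origin in its interior.
\end{lem}

\begin{proof}
Suppose not. Then some $\lambda\in\RR^{r+1}$, not proportional to $(a_0,\ldots,a_r)$, is non-negative on $A$. Subtracting a multiple of $(a_0,\ldots,a_r)$, we may assume that all $\lambda_j\geq 0$ and that $J:=\{j\mid\lambda_j=0\}$ is non-empty. Let $\mu_i$ be the minimum of $\langle\lambda,b\rangle$ over the monomials $z^b$ of degree $d_i$. Our assumption says that
\begin{equation}\label{eq:mu}
\mu_i=\sum_{j\in I_i}\lambda_j\qquad (0\leq i\leq c).
\end{equation}
If $a_j=1$ for some $j\in J$, then all $\mu_i$ vanish and $\lambda=0$, which is excluded. So $\lambda_*:=\min\{\lambda_j\mid a_j=1\}$ is positive, and clearly $\mu_0\leq d_0\lambda_*$.

Let $B:=\{1\leq i\leq c\mid\mu_i=0\}$, and let $\PP_J\subset\PP$ be the subspace with coordinates $z_j$, $j\in J$. For $i\notin B$ the polynomial $h_i$ vanishes identically on $\PP_J$. The coordinate points of $\PP_J$ are singular points of $\PP$ and so do not lie on $X$. Hence $B\neq\emptyset$. For $i\in B$ we have $I_i\subset J$ by \eqref{eq:mu}, and $\sharp I_i\geq 2$ because $d_i$ is not a weight. So $\sharp B\leq\sharp J-1=\dim\PP_J$, and $X\cap\PP_J$ is not empty.

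At a non-zero point of the cone over $X\cap\PP_J$, the differentials $dh_i$ with $i\notin B$ are linearly independent and involve only the $dz_j$ with $j\notin J$. A non-zero maximal minor therefore provides distinct indices $\tau(i)\notin J$, for $i\in\{1,\ldots,c\}\setminus B$, such that $h_i$ contains the product of $z_{\tau(i)}$ and a monomial in the $z_j$, $j\in J$. Thus $\mu_i\leq\lambda_{\tau(i)}$. Adding up the equalities \eqref{eq:mu} we obtain
\begin{equation}
\sum_{j\notin{\rm Im}\,\tau}\lambda_j\leq\mu_0\leq d_0\lambda_* .
\end{equation}
As ${\rm Im}\,\tau$ has at most $c-1$ elements, by \eqref{eq:PST} the sum on the left has at least $d_0+1$ terms with $a_j=1$. Each of them is at least $\lambda_*>0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:wci}
Let $X$ be as above, with a nice nef-partition. Then $p_X$ has a projective log Calabi-Yau compactification with $\QQ$-factorial terminal singularities. For every terminal log Calabi-Yau model $Z$ of $p_X$, the fiber $F_Z$ is reduced and has $h^0(X,-K_X)-1$ irreducible components.
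\end{thm}

\begin{proof}
Define rational functions $y_j$ on $\TT$ by
\begin{equation}
y_j:=\frac{x_j}{\sigma_i}\ \ (j\in I_i,\ i\geq 1),\qquad y_j:=x_j\ \ (j\in I_0\setminus\{j_0\}),\qquad y_{j_0}:=\prod_{j\neq j_0}y_j^{-a_j}.
\end{equation}
Then $p_X=\sum_{j\in I_0}y_j$. The map $m\mapsto b=(\ord_my_j)_j$ is a bijection from $M$ onto the set of $b\in\Lambda$ with $\min_{j\in I_i}b_j=0$ for all $i\geq 1$. The $y_j$ with $j\in I_0$ are Laurent polynomials with positive coefficients, so
\begin{equation}
\delta(m)=-\min_{j\in I_0}b_j .
\end{equation}
This is positive for $m\neq 0$, since a non-zero element of $\Lambda$ has a negative entry. So the Newton polytope of $p_X$ contains the origin in its interior. Moreover $m\mapsto z^{b+k{\bf 1}_0}$ identifies $k\nabla\cap M$ with the set of monomials of degree $kd_0$ which are divisible by none of $z^{{\bf 1}_1},\ldots,z^{{\bf 1}_c}$. The latter form a regular sequence with the same degrees as $h_1,\ldots,h_c$. Hence
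\begin{equation}\label{eq:Lwci}
L(k)=h^0(X,-kK_X)\qquad (k\geq 0).
\end{equation}
At least two weights are equal to $1$. This follows from \eqref{eq:PST} if $c\geq 1$, while $X=\PP^n$ if $c=0$. Their variables give two monomials $z_j^{d_0}$ counted by $L(1)$, so $L(1)\geq 2$.

It remains to show that $p_X$ has Calabi-Yau fibers. Let $\LL_i$ be the space of Laurent polynomials on $G$ spanned by $1$ and the $y_j$ with $j\in I_i$, and take general elements $g_i=\sum_{j\in I_i}\beta_jy_j-1$. A vector $m=b-{\bf 1}_i\in A$ has non-negative entries outside $I_i$, and its smallest entry on $I_i$ is $-1$. So $\ord_mg_i=-1$, and $\ord_mg_{i'}=0$ for $i'\neq i$. By Lemma \ref{lem:span} the hypotheses of Proposition \ref{prp:CY} are satisfied. Choose $t$ with $t^{d_0}\prod_j\beta_j^{a_j}=1$. Multiplying $y_j$ by $t\beta_j$ for $j\in I_0$, and by $\beta_j$ otherwise, we identify $\{g_0=\cdots=g_c=0\}$ with
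\begin{equation}
\Big\{y\in G\ \Big|\ \sum_{j\in I_0}y_j=t,\ \ \sum_{j\in I_i}y_j=1\ \ (1\leq i\leq c)\Big\}.
\end{equation}
The functions $y_j$ identify this variety with $p_X^{-1}(t)\setminus\{\sigma_1\cdots\sigma_c=0\}$, which is dense in $p_X^{-1}(t)$ for general $t$. Every general $t$ arises from a general $\beta$. By Lemma \ref{lem:fiber} (i) and Proposition \ref{prp:CY}, the polynomial $p_X$ has Calabi-Yau fibers. Now the first assertion follows from Theorem \ref{thm:exist}, and the second from Theorem \ref{thm:main} and \eqref{eq:Lwci}.
\end{proof}

\begin{rem}
For complete intersections in ordinary projective spaces, del Pezzo surfaces and index one coverings of projective spaces, compactifications of $p_X$ were constructed in \cite{P-ci} and \cite{P-sing}, and they are smooth outside the fiber over infinity. In Theorems \ref{thm:refl} and \ref{thm:wci} we do not claim this additional smoothness.
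\end{rem}

\end{document}
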